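\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lf}{\mathfrak L}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\hm}{\widehat{\mu}_n(4)}

\title[Boundary-adapted random waves]{Fluctuations of the nodal length for boundary-adapted arithmetic random waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nodal length of Gaussian Dirichlet or Neumann eigenfunctions of the square and of the three integrable triangles. For the square, Cammarota, Klurman and Wigman found the mean at generic energies. They predicted that the variance has the same order $E/N^2$ as on the torus, where $E$ is the energy and $N$ the number of lattice points on the corresponding circle.

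We determine the leading term of the variance for the square along every sequence with $N\to\infty$. The prediction holds unless the lattice points accumulate on the diagonals, in which case it fails. When it holds, the limit law is an affine image of a chi-square with one degree of freedom. For the triangles a further cancellation occurs at every energy. Along a density one sequence their variance is asymptotic to an explicit multiple of $E/N^3$, and the Central Limit Theorem holds.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Eigenfunctions of integrable polygons}

Identify $\R^2$ with $\C$, put $\omega=e^{2\pi i/3}$, and let $\Oc$ be $\Z[i]$ or $\Z[\omega]$. Let $\T=\R^2/\Oc^*$, where $\Oc^*$ is the dual lattice. Each polygon $\Omega$ below is, up to similarity, the quotient of $\T$ by a finite reflection group $G$. The constants $c_\Omega$ will appear in Theorem \ref{thm:tri}.
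\[
\begin{array}{l|c|c|c|c}
\Omega&\Oc&\text{generators of }G&|G|&c_\Omega\\ \hline
\text{square}&\Z[i]&\bar z,\ -z&4&\\
\text{right isosceles triangle}&\Z[i]&\bar z,\ iz&8&3/32\\
\text{equilateral triangle}&\Z[\omega]&\bar z,\ \omega z&6&3/128\\
30^\circ\text{-}60^\circ\text{-}90^\circ\text{ triangle}&\Z[\omega]&\bar z,\ -\omega z&12&9/64
\end{array}
\]
The positive Laplace eigenvalues of $\T$ are $E_n=4\pi^2n$, with $n$ in the set $S$ of norms of non-zero elements of $\Oc$. Write
\[
\Lambda_n=\{\lambda\in\Oc:|\lambda|^2=n\},\qquad N=|\Lambda_n|,\qquad \theta_\lambda=\lambda/\sqrt n .
\]
The eigenspace of $E_n$ is spanned by $e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}$, $\lambda\in\Lambda_n$. The eigenfunctions of $\Omega$ are the toral eigenfunctions satisfying $f(gx)=\chi(g)f(x)$ for $g\in G$. Here $\chi=\det$ for the Dirichlet problem and $\chi=1$ for the Neumann problem.

\subsection{Nodal length of arithmetic random waves}

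The arithmetic random wave \cite{ORW} is the real centred Gaussian field $T_n$ on $\T$ with covariance $N^{-1}\sum_{\lambda\in\Lambda_n}e_\lambda(x-y)$. For $\Oc=\Z[i]$, Krishnapur, Kurlberg and Wigman \cite{KKW} proved that, as $N\to\infty$, its nodal length has variance asymptotic to
\begin{equation}\label{eq:KKW}
\frac{1+\hm^2}{512}\cdot\frac{E_n}{N^2},\qquad\text{where }\ \hm=\frac1N\sum_{\lambda\in\Lambda_n}\theta_\lambda^4 .
\end{equation}
They also showed that every point of $[-1,1]$ is a limit of $\hm$ along a sequence with $N\to\infty$. The term of order $E_n/N$ is absent from \eqref{eq:KKW}, an arithmetic form of Berry's cancellation \cite{Be}. Marinucci, Peccati, Rossi and Wigman \cite{MPRW} found the limit law, a quadratic form in two Gaussian variables.

The error terms in this subject depend on the numbers of \emph{correlations}
\[
S_k(n)=\#\{(\lambda_1,\dots,\lambda_k)\in\Lambda_n^k:\lambda_1+\dots+\lambda_k=0\}.
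\]
Four points of a circle sum to zero only if they cancel in pairs, so $S_4(n)=3N^2-3N$. We also have
\begin{equation}\label{eq:BB}
N^3\le S_6(n)\ll N^{7/2}.
\end{equation}
The upper bound is due to Bombieri and Bourgain \cite{BB}. Its short proof covers both rings and is recalled in Appendix \ref{app:corr}.

The \emph{boundary-adapted arithmetic random wave} is
\begin{equation}\label{eq:f}
f_n(x)=\frac1{\sqrt{|G|}}\sum_{g\in G}\chi(g)T_n(gx)=\frac1{\sqrt N}\sum_{\lambda\in\Lambda_n}a_\lambda e_\lambda(x).
\end{equation}
Up to a constant factor, it is the standard Gaussian element of the eigenspace of $\Omega$. We denote by $\Lc_n$ the length of $f_n^{-1}(0)$ in the interior of $\Omega$.

Cammarota, Klurman and Wigman \cite{CKW} introduced this model for the Dirichlet square, to test Berry's ideas \cite{Be} on the effect of a boundary. Along a density one sequence they proved
\begin{equation}\label{eq:CKW}
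\E[\Lc_n]=\frac{|\Omega|\sqrt{E_n}}{2\sqrt2}\left(1-\frac{1+4\hm}{16N}+o\Big(\frac1N\Big)\right).
\end{equation}
Klurman and Sartori \cite{KS} obtained the corresponding result in small boxes. By analogy with \eqref{eq:KKW}, it was predicted in \cite[\S1.3]{CKW} that $\Lc_n$ fluctuates on the scale $\sqrt{E_n}/N$, the size of the boundary correction in \eqref{eq:CKW}. To our knowledge, neither the order of the variance nor a limit law has been established for any of the four polygons.

\subsection{Statement of main results}

\subsection*{Conventions}
Either boundary condition is allowed throughout, and all asymptotics refer to $N\to\infty$. Implied constants are absolute unless indicated otherwise. Integrals over $\T$, and the measure $|\cdot|$ of its subsets, refer to the Haar probability measure, while $|\Omega|$ is the Euclidean area. We write $Z$ for a standard Gaussian variable, and $O_{L^p}(\cdot)$ for a bound in $L^p(\mathbb P)$.

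\smallskip
Our first result requires no genericity of the energies.

\begin{theorem}\label{thm:sq}
Let $\Omega$ be the square and $\{n\}\subset S$ any sequence with $N\to\infty$.
\begin{enumerate}
\item We have $\Var(\Lc_n)\gg E_n/N^3$, and
\begin{equation}\label{eq:sq}
\sqrt{\Var(\Lc_n)}=|\Omega|\sqrt{E_n}\left(\frac{1+\hm}{8N}+O\Big(\frac{\sqrt{S_6(n)}}{N^3}\Big)\right).
\end{equation}
By \eqref{eq:BB}, the error term in the bracket is $O(N^{-5/4})$.
\item If $N^{1/4}(1+\hm)\to\infty$, then
\[
\frac{\Lc_n-\E[\Lc_n]}{\sqrt{\Var(\Lc_n)}}\ \xrightarrow{d}\ \frac{1-Z^2}{\sqrt2}.
\]
\end{enumerate}
\end{theorem}

Thus the prediction of \cite{CKW} is correct exactly when $\hm$ stays away from $-1$, that is, when the directions $\theta_\lambda$ do not concentrate on the diagonals. For the triangles the analogous prediction always fails.

\begin{theorem}\label{thm:tri}
Let $\Omega$ be one of the three triangles.
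\begin{enumerate}
\item Along every sequence with $N\to\infty$,
\[
(c_\Omega+o(1))\,|\Omega|^2\frac{E_n}{N^3}\le\Var(\Lc_n)\ll E_n\frac{S_6(n)}{N^6}\ll\frac{E_n}{N^{5/2}} .
\]
\item Along a sequence of relative density one in $S$, we have $N\to\infty$,
\[
\Var(\Lc_n)\sim c_\Omega|\Omega|^2\frac{E_n}{N^3}\qquad\text{and}\qquad\frac{\Lc_n-\E[\Lc_n]}{\sqrt{\Var(\Lc_n)}}\ \xrightarrow{d}\ Z .
\]
\end{enumerate}
\end{theorem}

\subsection{Discussion}

The leading fluctuation comes from the anisotropy of the matrix $\int\nabla f_n\otimes\nabla f_n$. On the torus its traceless part has two random components. The symmetries of the square remove one, and the symmetries of a triangle remove both. What then remains is the empirical fourth moment of the coefficients $a_\lambda$, whose fluctuations are Gaussian and do not depend on the directions $\theta_\lambda$.

Xie and Zhang \cite{XZ} recently proved the optimal bound $S_6(n)\ll N^3$ for $\Z[i]$. None of our proofs uses it. Inserted in the two theorems, it gives the exact order of the variance along every sequence with $N\to\infty$:
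\[
\Var(\Lc_n)\asymp E_n\Big(\frac{(1+\hm)^2}{N^2}+\frac1{N^3}\Big)\qquad\text{and}\qquad\Var(\Lc_n)\asymp\frac{E_n}{N^3}
\]
for the square and the right isosceles triangle respectively.

We do not determine the limit law in two situations. One is the square when $\hm\to-1$ too quickly for Theorem \ref{thm:sq}(2) to apply. The other is the density zero set of energies omitted from Theorem \ref{thm:tri}(2).

\section{Outline of the paper}

\subsection{On the proof of the main results}

The field $f_n$ is not stationary, and it degenerates at the boundary. The coefficients in the Wiener chaos expansion of $\Lc_n$ therefore depend on the position and can be singular. We instead expand the length in the Hermite polynomials of the \emph{stationary} model, as used in \cite{KL,MPRW}, and evaluate these polynomials on $f_n$. The resulting terms are not orthogonal, but they can be computed exactly. For this we fix the coefficients and regard the point $x$ as random, in the spirit of Bourgain's de-randomisation \cite{Bo}.

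To bound the remainder we use the division into singular and non-singular cells from \cite{ORW,KKW,RW}. The new obstacle is the set on which the law of $(f_n,\nabla f_n)$ is far from the stationary one. In \cite{CKW} this set is controlled by ``semi-correlations'', which are estimated there for generic $n$. The second moment method bounds its measure by $O(1/N)$, and we need $o(1/N)$. We obtain $O(N^{-5/4})$ for every $n$ from the multiplicative structure of $\Lambda_n$ (Lemma \ref{lem:large}).

\subsection{Hermite expansion}

Let
\[
J(x)=\big(f_n(x),\sqrt{2/E_n}\,\nabla f_n(x)\big)\in\R^3,\qquad \Psi(z)=2\,\delta_0(z_0)\,|z'|,
\]
where $z=(z_0,z')\in\R\times\R^2$ and $\Psi$ is regarded as a measure on $\R^3$. Put
\begin{equation}\label{eq:U}
U=\frac{2\sqrt2\,\operatorname{length}(f_n^{-1}(0)\subset\T)}{\sqrt{E_n}\,\operatorname{area}(\T)}=\frac{2\sqrt2\,\Lc_n}{|\Omega|\sqrt{E_n}}+\text{const}.
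\end{equation}
The constant is deterministic: a side of $\Omega$ lies in the nodal set with probability $0$ or $1$, and in the first case almost surely meets it in a finite set. Formally, $U=\int_\T\Psi(J(x))\,dx$.

Let $\phi$ be the standard Gaussian density on $\R^3$ and $H_\alpha$ the Hermite polynomials. Define
\[
c_\alpha=\int H_\alpha\phi\,d\Psi,\qquad\Psi_K=\sum_{|\alpha|\le K}\frac{c_\alpha}{\alpha!}H_\alpha,\qquad P_K=\int_\T\Psi_K(J(x))\,dx .
\]
We have $c_0=1$, and $c_\alpha=0$ for odd $|\alpha|$. The polynomials $P_K$ will be expressed through $b_\lambda=|a_\lambda|^2/N$ and
\begin{equation}\label{eq:vdm}
v=\sum_\lambda b_\lambda,\qquad d=\sum_\lambda b_\lambda\theta_\lambda^2,\qquad m=\sum_\lambda b_\lambda^2 .
\end{equation}

\subsection{Plan of the paper}

In \S\ref{sec:main} we deduce both theorems from four propositions. These are proved in \S\S\ref{sec:P4}--\ref{sec:generic}. Appendix \ref{app:local} contains the estimates at the scale of the wavelength, and Appendices \ref{app:corr} and \ref{app:generic} contain the arithmetic.

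\section{Proofs of the main results}\label{sec:main}

Let $\widehat G$ be the group generated by $G$ and $-1$. Its order is $4,8,12,12$ in the four cases. Coefficients $a_\lambda$ belonging to different $\widehat G$-orbits are independent, and $|a_\lambda|$ is constant on each orbit. All but at most $12$ points of $\Lambda_n$ lie in \emph{regular} orbits, meaning those with $|\widehat G|$ points. There are $M=N/|\widehat G|+O(1)$ of them. The remaining coefficients have bounded variance.

Let $X_j$ be the value of $|a_\lambda|^2$ on the $j$th regular orbit. By \eqref{eq:f}, $a_\lambda$ is there a standard complex Gaussian for the equilateral triangle, and a standard real Gaussian otherwise. So the $X_j$ are i.i.d.\ with mean one. Put
\[
\beta=\E[X_1^2],\qquad h(X)=X^2-2\beta X+\beta,\qquad Y=\sum_{j\le M}h(X_j).
\]
In the real case $\beta=3$ and $h(\xi^2)=H_4(\xi)$. In the complex case $\beta=2$, $X=(\xi_1^2+\xi_2^2)/2$, and
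\[
4h(X)=H_4(\xi_1)+2H_2(\xi_1)H_2(\xi_2)+H_4(\xi_2).
\]
Hence $Y$ belongs to the fourth Wiener chaos, and
\[
\sigma^2:=\Var h(X_1)=\Cov(X_1^2,h(X_1))
\]
equals $24$ in the real case and $4$ in the complex case. One checks that $c_\Omega=\sigma^2|\widehat G|/2048$.

\begin{proposition}\label{prop:P4}
For every $n\in S$ we have $P_4=1-\frac1{16}|d|^2+\frac1{16}m$.
\end{proposition}

\begin{proposition}\label{prop:approx}
We have $\Var(U-P_4)\ll S_6(n)/N^6$.
\end{proposition}

\begin{proposition}\label{prop:cov}
We have $\Cov(U-P_4,Y)\ll N^{-5/4}$.
\end{proposition}

\begin{proposition}\label{prop:generic}
Let $\Omega$ be a triangle. Along a sequence of relative density one in $S$ we have $N\to\infty$ and
\[
\Var\Big(U-\frac{m(3-2v)}{16}\Big)=o(N^{-3}).
\]
\end{proposition}

We shall also use two consequences of the independence of the orbits:
\begin{equation}\label{eq:m}
\Var(m)\ll N^{-3},\qquad\Cov(m,Y)=\frac{|\widehat G|M\sigma^2}{N^2}\sim\frac{\sigma^2}N .
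\end{equation}

\subsection{Proof of Theorem \ref{thm:sq}}

\begin{proof}[Proof assuming Propositions \ref{prop:P4}--\ref{prop:cov}]
Let $\vartheta_j$ be the argument of a point in the $j$th regular orbit. Since $\sum_\lambda\theta_\lambda^2=0$ and $b_{\bar\lambda}=b_\lambda$, the number $d$ is real and
\[
d=d_0+d_1,\qquad d_0=\frac4N\sum_{j\le M}(X_j-1)\cos2\vartheta_j .
\]
Here $d_1=O_{L^4}(1/N)$ depends only on the non-regular orbits. We have
\[
s^2:=\Var(d_0)=\frac{4(1+\hm)}N+O(N^{-2}),\qquad\Var(d_0^2)=2s^4+O(N^{-3}).
\]
Propositions \ref{prop:P4} and \ref{prop:approx}, together with \eqref{eq:m} and \eqref{eq:BB}, give
\begin{equation}\label{eq:red}
U-\E[U]=\frac{s^2-d_0^2}{16}+O_{L^2}\Big(\frac{\sqrt{S_6(n)}}{N^3}\Big).
\end{equation}
Taking $L^2$ norms and using \eqref{eq:U} yields \eqref{eq:sq}.

If $N^{1/4}(1+\hm)\to\infty$, the error in \eqref{eq:red} is $o(s^2)$. Also $Ns\to\infty$, so Lyapunov's theorem gives $d_0/s\xrightarrow{d}Z$. This proves (2).

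The lower bound in (1) follows from \eqref{eq:sq} when $1+\hm\ge1/4$. Otherwise we use $\Cov(d^2,Y)=12s^2$, which together with \eqref{eq:m} and Proposition \ref{prop:cov} gives
\[
\Cov(U,Y)=\frac3{2N}\big(1-2(1+\hm)+o(1)\big)\gg\frac1N .
\]
As $\Var(Y)\ll N$, the Cauchy--Schwarz inequality shows that $\Var(U)\gg N^{-3}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:tri}}

\begin{proof}[Proof assuming Propositions \ref{prop:P4}--\ref{prop:generic}]
The group $G$ contains the rotation by $\zeta=i$ or $\zeta=\omega$. It preserves the $b_\lambda$, so $d=\zeta^2d$, and therefore
\begin{equation}\label{eq:d0}
d=0 .
\end{equation}
Thus $P_4=1+m/16$. The upper bound in (1) follows from Proposition \ref{prop:approx} and \eqref{eq:m}. By Proposition \ref{prop:cov} and \eqref{eq:m} we have $\Cov(U,Y)\sim\sigma^2/(16N)$. Hence
\[
\Var(U)\ge\frac{\Cov(U,Y)^2}{M\sigma^2}\sim\frac{\sigma^2|\widehat G|}{256N^3}=\frac{8c_\Omega}{N^3},
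\]
which by \eqref{eq:U} is the lower bound in (1).

For (2), observe that
\[
Nm=\beta+\frac1M\sum_j(X_j^2-\beta)+O_{L^4}(N^{-1}),\qquad v=1+\frac1M\sum_j(X_j-1)+O_{L^4}(N^{-1}).
\]
Both averages are $O_{L^4}(N^{-1/2})$, so $Nm(3-2v)=\beta+Y/M+O_{L^2}(N^{-1})$. Proposition \ref{prop:generic} now gives
\[
U-\E[U]=\frac Y{16NM}+o_{L^2}(N^{-3/2}).
\]
Since $Y$ is a sum of $M$ centred i.i.d.\ variables of variance $\sigma^2$, both assertions of (2) follow.
\end{proof}

\section{Proof of Proposition \ref{prop:P4}}\label{sec:P4}

Define a linear functional $\Lf$ on polynomials in $t=(t_0,t_1,t_2)=(t_0,t')$ by $\Lf(t^\alpha)=c_\alpha$. It is invariant under rotations of $t'$, and it vanishes on odd polynomials.

\begin{lemma}\label{lem:L}
If $p$ is homogeneous of degree $q$, then $\Lf(|t|^2p)=-q\,\Lf(p)$. Moreover,
\[
\Lf\big((t_1^2-t_2^2)^2\big)=\Lf\big((t_0^2+2t_1^2)^2\big)=-\tfrac12 .
\]
\end{lemma}

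\begin{proof}
Let $\phi_\tau$ be the centred Gaussian density with covariance $\tau I$. The distribution $\Psi$ is homogeneous of degree zero, so $\int p(-\partial)\phi_\tau\,d\Psi=\tau^{-q/2}\Lf(p)$. Differentiating at $\tau=1$ and using $\partial_\tau\phi_\tau=\frac12\Delta\phi_\tau$ gives the first claim.

Let $W$ be a standard Gaussian vector in $\R^2$. Then
\[
c_\alpha=H_{\alpha_0}(0)\,\frac{\E[|W|H_{\alpha'}(W)]}{\E|W|},\qquad\E|W|^3=3\,\E|W|,\qquad\E|W|^5=15\,\E|W| .
\]
It follows that $\Lf(t_0^4)=3$, $\Lf(t_0^2t_1^2)=-\frac12$, $\Lf(t_1^4)=-\frac38$ and $\Lf(t_1^2t_2^2)=-\frac18$. These values give the second claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:P4}]
Fix the coefficients, and let $x$ be uniform on $\T$. We have
\[
t\cdot J(x)=\sum_\lambda y_\lambda e_\lambda(x),\qquad y_\lambda=\frac{a_\lambda}{\sqrt N}\big(t_0+i\sqrt2\,\langle\theta_\lambda,t'\rangle\big).
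\]
Let $\kappa_q(t)$ be the $q$th cumulant of this variable divided by $q!$, and put $Q=\kappa_2-|t|^2/2$. By the generating function of the Hermite polynomials, $P_K$ is obtained by applying $\Lf$ to the terms of degree at most $K$ in
\begin{equation}\label{eq:gen}
\int_\T e^{t\cdot J(x)-|t|^2/2}\,dx=\exp(Q+\kappa_3+\kappa_4+\cdots).
\end{equation}
In particular $P_4=\Lf(1+Q+Q^2/2+\kappa_4)$.

From $\kappa_2=\frac12\sum|y_\lambda|^2$ we find
\[
Q=\tfrac12(v-1)|t|^2+Q_d,\qquad Q_d=\tfrac12\operatorname{Re}\big(\bar d\,(t_1+it_2)^2\big).
\]
After a rotation of $t'$ we have $Q_d=\frac12|d|(t_1^2-t_2^2)$. So $\Lf(Q_d)=0$, and Lemma \ref{lem:L} gives $\Lf(Q)=0$ and $\Lf(Q^2/2)=\Lf(Q_d^2/2)=-|d|^2/16$.

All correlations of length four cancel in pairs. The fourth moment of $t\cdot J$ is therefore $3(\sum|y_\lambda|^2)^2-3\sum|y_\lambda|^4$, and
\[
\kappa_4=-\frac18\sum_\lambda b_\lambda^2\big(t_0^2+2\langle\theta_\lambda,t'\rangle^2\big)^2 .
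\]
By Lemma \ref{lem:L}, $\Lf(\kappa_4)=m/16$.
\end{proof}

As a check on the constants, for the square $\E[P_4]=1-\frac{1+4\hm}{16N}+O(N^{-2})$, in agreement with \eqref{eq:CKW}. Applied to $T_n$, the same formula for $P_4$ reproduces the constant in \eqref{eq:KKW}.

\section{Proofs of Propositions \ref{prop:approx} and \ref{prop:cov}}\label{sec:approx}

\subsection{Auxiliary lemmas}

Let $\|\cdot\|$ denote the largest modulus of an entry of a matrix, and set
\[
\eta(x)=\|\Cov(J(x),J(x))-I\|,\qquad\rho(x,y)=\|\Cov(J(x),J(y))\| .
\]
For a weight $w$ with $|w|\le2$, write $r_w(z)=N^{-1}\sum_\lambda w(\lambda)e_\lambda(z)$. The covariance of $f_n$ is $\sum_g\chi(g)r_1(x-gy)$. Hence each entry of $\Cov(J(x),J(y))$ is a sum over $g\in G$ of terms $r_w(x-gy)$. For $x=y$ the terms with $g=1$ form the identity matrix, because $\Lambda_n$ is invariant under a rotation of order $4$ or $6$.

It follows that $\eta$ and $\rho$ are bounded and $O(\sqrt{E_n})$-Lipschitz, and that
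\begin{equation}\label{eq:mom}
\sup_x\int_\T\rho(x,y)^{2k}\,dy\ll_k\frac{S_{2k}(n)}{N^{2k}},\qquad\int_\T\eta^2\ll\frac1N .
\end{equation}
For the second bound, note that $r_w(x-gx)$ has frequencies $\lambda-g^{-1}\lambda$. When $g\ne1$, each frequency arises from at most two points $\lambda$.

\begin{lemma}\label{lem:large}
For every fixed $\varepsilon>0$ we have $|\{\eta\ge\varepsilon\}|\ll_\varepsilon\sqrt{S_6(n)}/N^3$.
\end{lemma}

The proof is in Appendix \ref{app:corr}.

Now fix a small absolute constant $\varepsilon$, to be specified in the proof of Lemma \ref{lem:KR}. Partition $\T$ into congruent parallelograms, called \emph{cells}, with sides $\asymp E_n^{-1/2}$. We take them small enough that $\eta$ varies by at most $\varepsilon$ on each cell, and $\rho$ by at most $\varepsilon$ on each product of two cells. We translate the grid so that $\Var f_n$ does not vanish identically on any side of a cell.

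For a cell $A$, let $U(A)$ be the contribution to $U$ of the nodal set in $A$. Put
\[
\Psi^\delta(z)=\delta^{-1}\mathbf 1_{|z_0|<\delta}\,|z'|,\qquad U^\delta(A)=\int_A\Psi^\delta(J(x))\,dx .
\]

\begin{lemma}\label{lem:local}
For every cell $A$ we have $\|U^\delta(A)\|_{L^2}\ll|A|$ uniformly in $\delta$, and $U^\delta(A)\to U(A)$ in $L^2$ as $\delta\to0$.
\end{lemma}

The proof is in Appendix \ref{app:local}. Call a cell \emph{bad} if $\eta>2\varepsilon$ somewhere on it, and \emph{good} otherwise. The union $\Bc$ of the bad cells is contained in $\{\eta\ge\varepsilon\}$.

\begin{lemma}\label{lem:KR}
For $K\in\{4,6\}$,
\[
\Var(U-P_K)\ll|\Bc|^2+\sum_{j=0}^{K/2}\iint\eta(x)^j\eta(y)^j\rho(x,y)^{K+2-2j}\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Write $U-P_K=\sum_AD_A$, where $D_A=U(A)-\int_A\Psi_K(J)$. Lemma \ref{lem:local} gives $\|D_A\|_{L^2}\ll|A|$. So the sum over bad cells has $L^2$ norm $O(|\Bc|)$, and it remains to bound the covariances between good cells.

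Call a pair of good cells $(A,A')$ \emph{singular} if $\rho>2\varepsilon$ somewhere on $A\times A'$. Then $\rho\ge\varepsilon$ on all of $A\times A'$, and
\[
|\Cov(D_A,D_{A'})|\ll|A||A'|\ll\iint_{A\times A'}\rho^{K+2}.
\]

Now let the pair be non-singular. For $(x,y)\in A\times A'$, the vector $(J(x),J(y))$ has covariance
\[
\Sigma=\begin{pmatrix}I+V&C\\C^T&I+V'\end{pmatrix},
\]
with $\|V\|=\eta(x)$, $\|V'\|=\eta(y)$ and $\|C\|=\rho(x,y)$ all at most $2\varepsilon$. Let $p_\Sigma$ be its density. Let $R$ be the signed measure $\Psi-\Psi_K\,dz$, and put
\[
\Theta(V,V',C)=\iint p_\Sigma(z,\tilde z)\,R(dz)\,R(d\tilde z).
\]
Choose $\varepsilon$ so small that $\operatorname{Re}\Sigma^{-1}\ge I/2$ for all complex symmetric $\Sigma$ with $\|\Sigma-I\|\le4\varepsilon$. Then $\Theta$ is holomorphic and bounded on that polydisc. Replacing $\Psi$ by $\Psi^\delta$, applying Fubini's theorem and letting $\delta\to0$ by Lemma \ref{lem:local}, we get
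\begin{equation}\label{eq:cov}
\Cov(D_A,D_{A'})=\iint_{A\times A'}\big(\Theta(V,V',C)-\Theta(V,V',0)\big)\,dx\,dy .
\end{equation}

Consider a monomial of degrees $a,b,c$ in the entries of $V,V',C$ respectively. Taking Fourier transforms shows that its coefficient in the Taylor series of $p_\Sigma$ is a multiple of $\partial^\alpha\phi(z)\,\partial^\gamma\phi(\tilde z)$, where $|\alpha|=2a+c$ and $|\gamma|=2b+c$. By the definition of $\Psi_K$ and by parity, $\int\partial^\alpha\phi\,dR=0$ unless $|\alpha|$ is even and at least $K+2$.

Thus every monomial in the integrand of \eqref{eq:cov} has $c\ge2$ even, $2a+c\ge K+2$ and $2b+c\ge K+2$. It is therefore divisible by a monomial of degrees $(j,j,K+2-2j)$ for some $0\le j\le K/2$. By Cauchy's estimates, the integrand is
\[
\ll\sum_{j=0}^{K/2}\eta(x)^j\eta(y)^j\rho(x,y)^{K+2-2j}.
\]
Summing over the pairs of cells proves the lemma.
\end{proof}

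\subsection{Proof of Proposition \ref{prop:approx}}

\begin{proof}
Apply Lemma \ref{lem:KR} with $K=4$. By Lemma \ref{lem:large} and \eqref{eq:mom}, both $|\Bc|^2$ and the term $j=0$ are $O(S_6(n)/N^6)$. The term $j=1$ is at most
\[
\int\eta^2\cdot\sup_x\int\rho(x,y)^4\,dy\ll N^{-1}N^{-2}.
\]
For $j=2$, note that a non-zero vector is a difference of two points of $\Lambda_n$ in at most two ways. So the Fourier coefficients of $|r_w|^2$ are $O(N^{-1})$ at the origin and $O(N^{-2})$ elsewhere. By Parseval's identity and the boundedness of $\eta$,
\[
\iint\eta(x)^2\eta(y)^2|r_w(x-gy)|^2\,dx\,dy\ll\frac1N\Big(\int\eta^2\Big)^2+\frac1{N^2}\int\eta^4\ll N^{-3}.
\]
Since $S_6(n)\ge N^3$, the proposition follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cov}}

\begin{proof}
Write $f_n=\sum_i\xi_i\varphi_i$ with i.i.d.\ real standard Gaussians $\xi_i$, where each $\varphi_i$ has its frequencies in a single $\widehat G$-orbit. Then $J=\sum_i\xi_iJ_i$ with $|J_i|\ll N^{-1/2}$. Also, $Y$ is a combination with bounded coefficients of terms $H_4(\xi_i)$ and $H_2(\xi_i)H_2(\xi_{i'})$, in which each index occurs at most twice. By Lemma \ref{lem:local},
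\[
\Cov(U-P_4,Y)=\lim_{\delta\to0}\int_\T\E\big[(\Psi^\delta-\Psi_4)(J(x))\,Y\big]\,dx .
\]

Let $x$ lie in a good cell, and let $p_x$ be the density of $J(x)$. By Gaussian integration by parts, the contribution of $H_4(\xi_i)$ tends, boundedly, to $\int(J_i\cdot\partial)^4p_x\,dR$, where $R=\Psi-\Psi_4\,dz$. This depends smoothly on the covariance of $J(x)$ and vanishes when $p_x=\phi$. So it is $O(\eta(x)N^{-2})$. The mixed terms are treated in the same way. The good cells therefore contribute $\ll N^{-1}\int\eta\ll N^{-3/2}$.

Now let $x\in\Bc$. We may assume that $\Var f_n(x)>0$, as this holds almost everywhere. Let $\mathbf Z$ be an orthonormal basis of the Gaussian space spanned by $J(x)$, with first coordinate proportional to $f_n(x)$. Then $\E[\xi_i\mid J(x)]=\langle u_i,\mathbf Z\rangle$ with $\sum_i|u_i|^2\le3$. The conditional expectation of a Wick product is the Wick product of the conditional expectations. Hence
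\[
|\E[Y\mid J(x)]|\ll\sum_i|u_i|^4\,(1+|\mathbf Z|^4)\ll1+|\mathbf Z|^4 .
\]
In particular $\E[\Psi_4(J(x))Y]\ll1$.

Conditionally on $|f_n(x)|<\delta$, the vector $\mathbf Z$ has a log-concave law with bounded moments. For log-concave laws, the $L^2$ and $L^1$ norms of a seminorm are comparable up to an absolute constant (Borell's lemma \cite{Bor}). Applying this to $|\nabla f_n(x)|$ and using the Cauchy--Schwarz inequality, we obtain
\[
|\E[\Psi^\delta(J(x))Y]|\ll\E[\Psi^\delta(J(x))] .
\]
By Lemma \ref{lem:local} the bad cells contribute $O(|\Bc|)$. This is $O(N^{-5/4})$ by Lemma \ref{lem:large} and \eqref{eq:BB}.
\end{proof}

\section{Proof of Proposition \ref{prop:generic}}\label{sec:generic}

\begin{definition}
An energy level $n\in S$ is \emph{decomposable} if $\Lambda_n$ has a partition into \emph{blocks} of at most $\log N$ points with the following property. Whenever a sum of at most eight points of $\Lambda_n$ vanishes, the terms from each block sum to zero.
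\end{definition}

\begin{lemma}\label{lem:generic}
There is a sequence of relative density one in $S$ that consists of decomposable levels and along which $N\to\infty$.
\end{lemma}

The proof, in Appendix \ref{app:generic}, adapts an argument of \cite{BB}. Related statements for $\Z[i]$ appear in \cite{CKW,KS}.

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $n$ be decomposable and put $L=\log N$. A correlation of length eight meets at most four blocks, so $S_8(n)\ll N^4L^4$.

Next, for $g\ne1$ we count the solutions of $\sum_{i=1}^4(\lambda_i-g\lambda_i)=0$. Join the indices $i\ne j$ if the block of $\lambda_i$ contains $\lambda_j$ or $-g\lambda_j$. If $i$ is isolated, the block property forces $g\lambda_i=\lambda_i$, which leaves at most two choices for $\lambda_i$. A connected component with $k\ge2$ indices allows $O(NL^{k-1})$ choices. So there are $O(N^2L^2)$ solutions, and consequently
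\[
|\Bc|\ll\int\eta^4\ll N^{-2}L^2 .
\]
We apply Lemma \ref{lem:KR} with $K=6$. Each integrand is at most $\eta(x)^4\eta(y)^4+\rho(x,y)^8$, whence
\begin{equation}\label{eq:P6}
\Var(U-P_6)\ll N^{-4}L^4 .
\end{equation}

By \eqref{eq:gen},
\[
P_6=P_4+\Lf\big(Q^3/6+Q\kappa_4+\kappa_3^2/2+\kappa_6\big).
\]
By \eqref{eq:d0} we have $Q=\frac12(v-1)|t|^2$. Lemma \ref{lem:L} then gives $\Lf(Q^3)=0$ and $\Lf(Q\kappa_4)=-2(v-1)m/16$.

Three points of a centred circle sum to zero only if they are $\lambda,\omega\lambda,\omega^2\lambda$. This is impossible in $\Z[i]$, and in $\Z[\omega]$ the three points lie in one $\widehat G$-orbit. Thus each coefficient of $\kappa_3$ is $N^{-3/2}$ times a sum of $O(N)$ independent centred variables with bounded moments. So it is $O_{L^4}(N^{-1})$, and $\Lf(\kappa_3^2)=O_{L^2}(N^{-2})$.

Finally, by the block property, mixed moments of order at most six of the functions $e_\lambda$ on $\T$ factorise over the blocks. The joint cumulant of $e_{\lambda_1},\dots,e_{\lambda_6}$ therefore vanishes unless all six points lie in one block. There are at most $NL^5$ such tuples, so $\Lf(\kappa_6)=O_{L^2}(N^{-2}L^5)$. Altogether,
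\[
P_6=1+\frac{m(3-2v)}{16}+O_{L^2}(N^{-2}L^5).
\]
Together with \eqref{eq:P6} and Lemma \ref{lem:generic}, this proves the proposition.
\end{proof}

\appendix

\section{Nodal length in a cell}\label{app:local}

We combine Jensen's formula with integral geometry, following Donnelly and Fefferman \cite{DF}.

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $F(t)=f_n(x_0+te/\sqrt{E_n})$, where $e$ is a unit vector. Then $F=\sum_i\xi_iF_i$, and each $F_i$ is a combination of at most $12$ exponentials with real frequencies in $[-1,1]$. Each $F_i$ solves a monic linear differential equation of order $12$ with bounded constant coefficients. Hence
\[
|F_i(z)|\ll\max_{k<12}|F_i^{(k)}(0)|\qquad(z\in\C,\ |z|\le5).
\]
Choose $k<12$ maximising $\tau^2=\Var F^{(k)}(0)$. If $\tau=0$ then $F\equiv0$, which happens only for a null set of lines in each direction. Otherwise $\Var F(z)\ll\tau^2$ for $|z|\le5$. By Cauchy's formula, $\tau^{-1}\sup_{|z|\le4}|F|$ then has bounded moments of every order.

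Let $u\in\R$. The function $F-u$ has no zero in $[-1,1]$ unless $|u|\le\sup_{|z|\le1}|F|$. In that case Jensen's formula, centred at a maximum point of $|F-u|$ in the unit disc, bounds the number of these zeros by
\[
\ll1+\log^+\frac{\sup_{|z|\le4}|F|}{|(F-u)^{(k)}(0)|}.
\]
The denominator is less than $s\tau$ with probability $O(s)$, uniformly in $u$. So the number of zeros has bounded moments of every order.

The length of $\{f_n=u\}\cap A$ is at most the sum of the integrals of its intersection numbers with horizontal and with vertical lines. By Minkowski's inequality, this length is $O_{L^4}(E_n^{-1/2})$. By the coarea formula, $U^\delta(A)$ is $2\sqrt2/(\sqrt{E_n}\operatorname{area}(\T))$ times its average over $|u|<\delta$. Therefore
\[
\|U^\delta(A)\|_{L^4}\ll E_n^{-1}\ll|A| .
\]

It remains to prove almost sure convergence, since the $L^4$ bound then gives convergence in $L^2$. A non-zero eigenfunction has finitely many singular zeros on $\T$ \cite{Ch}. By our choice of grid, almost surely $f_n$ has finitely many zeros on $\partial A$. Remove discs of radius $r$ around all these points. Outside the discs, the length of $\{f_n=u\}\cap A$ is continuous at $u=0$ by the implicit function theorem. Inside them it is $O_{f_n}(r)$ uniformly in $u$, because $f_n$ is a trigonometric polynomial. Letting $r\to0$ completes the proof.
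\end{proof}

\section{Correlations and large values}\label{app:corr}

\subsection{The bound \eqref{eq:BB}}

Let $\nu(z)$ be the number of representations of $z$ as a sum of three points of $\Lambda_n$. Then $\nu\le3N$, $\sum\nu=N^3$ and $\sum\nu^2=S_6(n)$. The points $z\in\Lambda_n$ contribute $O(N^3)$ to the last sum.

Consider the at most $N^2$ circles of radius $\sqrt n$ centred at non-zero sums of two points of $\Lambda_n$. Any $z\notin\Lambda_n$ lies on at least $\nu(z)/2$ of them. By the incidence bound for congruent circles \cite{SST}, for $4\le k\le3N$ the number of such $z$ with $\nu(z)\ge k$ is $O(N^4/k^3+N^2/k)=O(N^4/k^3)$. Splitting the sum at $\nu=\sqrt N$ gives $S_6(n)\ll N^{7/2}$.

\subsection{Proof of Lemma \ref{lem:large}}

Both rings have unique factorisation. Let $p_j=\varpi_j\bar\varpi_j$ be the split primes dividing $n$, with exponents $e_j$. For a fixed $z_0\in\Oc$, the points of $\Lambda_n$ are, without repetition,
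\begin{equation}\label{eq:fact}
\text{unit}\times z_0\prod_j\varpi_j^{k_j}\bar\varpi_j^{\,e_j-k_j},\qquad0\le k_j\le e_j .
\end{equation}

\begin{lemma}\label{lem:tile}
Let $D\ge2$ be an integer and suppose $N\ge6D$. There are sets $\Fc,\Lambda'\subset\Oc$ with the following properties.
\begin{enumerate}
\item We have $D\le|\Fc|\le D^3$, and no two elements of $\Fc$ have a real ratio.
\item The products $u\lambda$ with $u\in\Fc$ and $\lambda\in\Lambda'$ are distinct points of $\Lambda_n$, and they omit at most $N/D$ points.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that some $e_j+1\ge D^2$. Take $\Fc=\{\varpi_j^k\bar\varpi_j^{\,D-1-k}:0\le k<D\}$, and cover the range of $k_j$ by disjoint intervals of length $D$. Fewer than $D$ of its $e_j+1$ values are left over.

Otherwise choose a minimal set of indices with $\prod(e_j+1)\ge D$. This product is less than $D^3$. Let $\Fc$ consist of the corresponding partial products in \eqref{eq:fact}, and $\Lambda'$ of the complementary factors.

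In both cases the elements of $\Fc$ have equal norms and are pairwise non-associate, so no two have a real ratio.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:large}]
It suffices to bound the measure of $\{x:|r_w(x-gx)|\ge\varepsilon\}$ for $g\ne1$ and fixed $\varepsilon\le1$. We may assume that $N$ is large in terms of $\varepsilon$.

If $g$ is a rotation, then $x\mapsto x-gx$ preserves Haar measure. Chebyshev's inequality gives the stronger bound $O_\varepsilon(S_6(n)/N^6)$.

Let $g$ be a reflection. Then $(1-g)\Oc=\Z\nu$ for some $\nu\neq0$. So $\lambda-g\lambda=\ell(\lambda)\nu$, where $\ell$ is a non-zero real-linear form on $\C$ taking integer values on $\Oc$. Writing $e(t)=e^{2\pi it}$, we must bound the measure of
\[
A=\{t\in\R/\Z:|s(t)|\ge\varepsilon\},\qquad s(t)=\frac1N\sum_\lambda w(\lambda)e(\ell(\lambda)t).
\]
Let $\psi=\mathbf 1_A\bar s/|s|$ and $\widehat\psi(k)=\int\psi(t)e(kt)\,dt$. Then $|\widehat\psi|\le|A|$, and
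\[
\varepsilon|A|\le\int\psi s\le\frac2N\sum_{\lambda\in\Lambda_n}|\widehat\psi(\ell(\lambda))| .
\]
Apply Lemma \ref{lem:tile} with $D=\lceil64/\varepsilon^2\rceil$. After discarding the omitted points, the average of $|\widehat\psi(\ell(u\lambda))|$ over $u\in\Fc$ and $\lambda\in\Lambda'$ is at least $\varepsilon|A|/4$.

We use the Cauchy--Schwarz inequality in $\lambda$ and expand the square of the average over $u$. The diagonal terms contribute at most $|A|^2/D$. Hence for some $u\ne u'$ in $\Fc$,
\begin{equation}\label{eq:two}
\frac{\varepsilon^2}{32}|A|^2\le\frac1{|\Lambda'|}\sum_{\lambda\in\Lambda'}|\widehat\psi(\ell(u\lambda))|\,|\widehat\psi(\ell(u'\lambda))|=\iint\psi(t)\psi(t')\Gamma(t,t')\,dt\,dt' .
\end{equation}
Here
\[
\Gamma(t,t')=\frac1{|\Lambda'|}\sum_{\lambda\in\Lambda'}\gamma_\lambda\,e\big(\ell(u\lambda)t+\ell(u'\lambda)t'\big)
\]
for suitable $\gamma_\lambda$ of modulus one.

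Since $u/u'$ is not real, the linear map $\lambda\mapsto(\ell(u\lambda),\ell(u'\lambda))$ is injective. Also $u\Lambda'\subset\Lambda_n$ and $|\Lambda'|\ge N/(2D^3)$. Therefore
\[
\|\Gamma\|_6^6\le\frac{S_6(n)}{|\Lambda'|^6}\ll_\varepsilon\frac{S_6(n)}{N^6}.
\]
By H\"older's inequality, the right side of \eqref{eq:two} is at most $|A|^{5/3}\|\Gamma\|_6$. Thus $|A|\ll_\varepsilon\|\Gamma\|_6^3\ll_\varepsilon\sqrt{S_6(n)}/N^3$.
\end{proof}

\section{Generic energy levels}\label{app:generic}

\begin{proof}[Proof of Lemma \ref{lem:generic}]
By the theorems of Landau and Bernays, the number $S(X)$ of $n\in S$ up to $X\geq1$ is $\asymp X/\sqrt{\log2X}$. Let $\mathcal D$ be the set of positive integers all of whose prime factors split. If $k\in\mathcal D$ divides $n\in S$, then $n/k\in S$. Hence, uniformly in $k\in\mathcal D$ and $X$,
\begin{equation}\label{eq:div}
\#\{n\in S:n\le X,\ k\mid n\}\ll\frac{\sqrt{\log2k}}k\,S(X).
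\end{equation}
For each fixed $j$, only $O_j(X(\log\log X)^j/\log X)$ elements of $S$ up to $X$ have at most $j$ distinct split prime factors. So $N\to\infty$ along a sequence of density one.

For $k\in\mathcal D$, let $P(k)$ be the largest prime factor of $k$, with $P(1)=1$. Let $\mathcal P(k)$ be the set of split primes $p=\varpi\bar\varpi>P(k)$ such that
\begin{equation}\label{eq:AB}
\varpi A+\bar\varpi B=0
\end{equation}
for some non-zero $A$ and $B$, each a sum of at most seven points of $\Lambda_k$. The pair $(A,B)$ determines $\varpi/\bar\varpi$, and hence $p$. So $|\mathcal P(k)|\ll\tau(k)^{14}$, where $\tau$ is the divisor function. Also $\bar\varpi$ divides $A$, so $p\le49k$. It follows that
\begin{equation}\label{eq:series}
\sum_{k\in\mathcal D}\sum_{p\in\mathcal P(k)}\frac{\sqrt{\log2kp}}{kp}\ll\sum_{k\in\mathcal D}\frac{\tau(k)^{14}\log2k}{k\,P(k)}\ll1+\sum_{q\text{ prime}}\frac{(\log q)^{O(1)}}{q^2}<\infty .
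\end{equation}
In the second step we grouped the terms with $P(k)=q\ge5$, used $\log2k\ll k^{1/\log q}\log q$, and estimated the resulting Euler product.

Call $n$ \emph{$y$-regular} if no split prime $p>y$ satisfies $p^2\mid n$, and there is no pair $(k,p)$ with $p>y$, $p\in\mathcal P(k)$ and $kp\mid n$. By \eqref{eq:div} and \eqref{eq:series}, the upper density of the levels that are not $y$-regular tends to zero as $y\to\infty$.

Let $n$ be $y$-regular. Put two points \eqref{eq:fact} in the same block if their exponents $k_j$ agree for all $p_j>y$. Every vanishing sum splits into minimal vanishing sums. It therefore suffices to show that a minimal vanishing sum of at most eight points lies in one block.

Suppose that one does not. Let $p>y$ be the largest split prime at which the exponents of its terms differ. Divide the terms by $z_0$ and by their common factors above the primes larger than $p$. We obtain a relation \eqref{eq:AB}, where $k$ is the part of $n$ composed of the split primes less than $p$. Both $A$ and $B$ are non-zero by minimality. Hence $p\in\mathcal P(k)$ and $kp\mid n$, contrary to $y$-regularity.

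The blocks have at most $6\prod_{p_j\le y}(e_j+1)$ points. For fixed $y$, \eqref{eq:div} shows that the upper density of the levels for which this exceeds $T$ tends to zero as $T\to\infty$. Since $N\to\infty$ along a sequence of density one, the block size is at most $\log N$ outside a set of density zero. Letting $y\to\infty$, we conclude that the decomposable levels have density one.
\end{proof}

\end{document}
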